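\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algpseudocode}

\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\name}{\mathit{name}}
\newcommand{\mycap}[1]{\smallskip\noindent\textbf{\textit{#1}}}
\algtext*{EndWhile}
\algtext*{EndIf}

\title{Simpler Lightweight Lempel-Ziv Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Kosolobov proved that a read-only string of length $n$ over $\sigma$ letters can be split into its Lempel-Ziv factors in $O(n(\log\sigma+\log\log n))$ time with only $\epsilon n$ bits of working memory, for any constant $\epsilon>0$. We give an elementary proof of this theorem, based on lookup tables, radix sort, and ordinary suffix arrays. The algorithm is deterministic and runs in $O(n\log\sigma)$ time.
\end{abstract}

\section{Introduction}

Many compressors and indexes for repetitive data begin by computing the Lempel-Ziv decomposition~\cite{LZ} of their input. For a string of length $n$ over an integer alphabet of size $\sigma$, a suffix array gives the decomposition in linear time~\cite{CI}. But this array takes $\Theta(n\log n)$ bits,\footnote{All logarithms without an explicit base are binary.} whereas the string takes only $n\log\sigma$. Kosolobov~\cite{Kos} showed that $\epsilon n$ bits on top of the string suffice to find the decomposition in $O(n(\log\sigma+\log\log n))$ time.

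We give a simpler proof of his theorem, which also removes the $\log\log n$ term.

\begin{theorem}\label{Main}
For every rational constant $\epsilon>0$, a deterministic algorithm reports the Lempel-Ziv factors from left to right, with their earlier occurrences, in $O(n\log\sigma)$ time and $n\log\sigma+\epsilon n$ bits, of which $n\log\sigma$ hold the read-only input.
\end{theorem}

Related deterministic bounds are collected below. The algorithms in the upper part of the table use working memory proportional to the size of the input, which is more than the theorem allows.

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Time & Bits of space & Author(s)\\
\hline
$O(n\log\sigma)$ & $O(n\log\sigma)$ & Ohlebusch and Gog \cite{OG}\\
$O(n\log\log\sigma)$ & $O(n\log\sigma)$ & Belazzougui and Puglisi \cite{BP}\\
$O(n)$ & $O(n\log\sigma)$ & K\"oppl and Sadakane \cite{KS}, with \cite{MNN}\\
$O(n\log\sigma/\sqrt{\log n})$ & $O(n\log\sigma)$ & Kempa and Kociumaka \cite{KK24}\\
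\hline
$O(n\log n\log\log\sigma)$ & $n\log\sigma+\epsilon n$ & K\"arkk\"ainen et al. \cite{KKP}\\
$O(n(\log\sigma+\log\log n))$ & $n\log\sigma+\epsilon n$ & Kosolobov \cite{Kos}\\
$O(n\log\sigma)$ & $n\log\sigma+\epsilon n$ & this paper\\
\hline
\end{tabular}
\end{center}

If $\epsilon$ varies in the range $n^{-1/3}\le\epsilon\le1$, the same proof gives $O(\frac n\epsilon\log\sigma)$ time.

The proof in~\cite{Kos} designs a compact trie with Weiner links on top of the Burrows-Wheeler transform. It also needs dynamic weighted ancestors, deterministic perfect hashing, a succinct Aho-Corasick automaton, difference covers, order maintenance, and dynamic range reporting. One could try instead to apply the compressed suffix tree construction of~\cite{MNN} to pairs of blocks, but this would only move the difficulty into that construction. We use none of these tools, and quote just two textbook algorithms (Lemmas~\ref{SA} and~\ref{Z}).

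Our main observation is that a block has a sparse set of positions $H$ with the following property: for each maximal repetition relevant to the parsing, both copies start in the union of $H$ and one short shift of $H$. So the classical suffix array method can be run on these small unions, one after another (Lemma~\ref{Matches}). Its answers arrive out of order, and we collect them in a constant number of bits per position (Lemma~\ref{Envelope}).

The other ideas come from earlier work. Parsing block by block, with pattern matching for the factors that outgrow a block, is due to K\"arkk\"ainen et al.~\cite{KKP}. From~\cite{Kos} we take the table of occurrences of short strings and the use of separate scans for lengths and for occurrences. Section~\ref{SectIndex} adapts the string synchronizing sets of Kempa and Kociumaka~\cite{KK19} (see also~\cite{Koc}), including their greedy construction and their use in suffix sorting; we prove in full the version that we need. Similar anchors are used to find longest common substrings~\cite{BGKK,CKPR}. Closest to Lemma~\ref{Matches} is the work of Ellert~\cite{Ell} (see also~\cite{EN}). He runs the suffix array method on an unshifted synchronizing set to get a 3-approximate parsing, and then obtains the exact one by range reporting.

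\subsubsection{Preliminaries.}
We write $[i..j)$ for $\{i,\ldots,j{-}1\}$, and use $[i..j]$ and $(i..j]$ similarly. Strings are indexed from zero, and $w[i..j)=w[i]\cdots w[j{-}1]$. An integer $q\ge1$ is a \emph{period} of $w$ if any two letters of $w$ at distance $q$ are equal. The length of the longest common prefix of $w$ and $w'$ is $\lcp(w,w')$. A \emph{match} in $w$ is a triple $(j,i,\ell)$ with $j<i$, $\ell\ge1$, and $w[j..j{+}\ell)=w[i..i{+}\ell)$. Its \emph{source} is $j$ and its \emph{target} is the segment $[i..i{+}\ell)$. A target is \emph{maximal} if no other target in $w$ contains it.

The input is a string $s$ of length $n$ over $[0..\sigma)$. Let $L(i)$ be the greatest length of a target in $s$ starting at $i$, or $0$ if there is none. The \emph{Lempel-Ziv decomposition} splits $s$ from left to right so that the \emph{factor} starting at $i$ has length $\max\{1,L(i)\}$; an example is $a\cdot b\cdot a\cdot aba\cdot baab\cdot b$. For each factor we report its length and a source, or the letter itself if $L(i)=0$.

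The setting is that of~\cite{Kos}. We use the word RAM, $s$ is stored with $\log\sigma$ bits per letter, $\sigma$ is a power of two with $2\le\sigma\le n$, and the output is not kept in memory. We assume that $n$ is sufficiently large and $\epsilon\le1$. Space is counted in \emph{words} of $\Theta(\log n)$ bits. Put
$$
m=\left\lceil\frac{\epsilon n}{\log n}\right\rceil,\qquad
k=\max\left\{1,\left\lfloor\frac{\log n}{30\log(2\sigma)}\right\rfloor\right\},\qquad
b=km=\Theta\left(\frac{\epsilon n}{\log\sigma}\right).
$$
Our algorithm takes $O(n^2/b)$ time and $O(m)$ words besides $s$. Dividing $\epsilon$ by a suitable constant then gives Theorem~\ref{Main}.

Since $m\ge\sqrt n$, radix sort orders $O(m)$ keys of $O(\log n)$ bits in $O(m)$ time and words, and we can afford lookup tables built in $O(\sqrt n)$ time. A string of $O(k)$ letters fits in $O(1)$ words, so the $\lcp$ of two such strings is found in $O(1)$ time by an exclusive or and table lookups. In an array of $O(b)$ bits, we can count the ones in any prefix in $O(1)$ time (a \emph{rank query}) by storing the count at every $k$th bit and using a table.

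A factor is \emph{short} if its length is less than $b$, and \emph{long} otherwise. Section~\ref{SectShort} finds all short factors starting in a block of $b$ positions in $O(n)$ time. Section~\ref{SectLong} finds a long factor of length $\ell$ in $O(n\ell/b)$ time.

\section{Short Factors}\label{SectShort}

We pair the current block with each earlier block and generate $O(b)$ matches for each pair in $O(b)$ time. There is no room to store these matches, so we generate them twice. The first pass determines where the factors end, and the second supplies their sources.

\subsection{Main Tools}

The first tool is the usual suffix array with range minimum queries on its LCP array, built after the letters are replaced with their ranks by radix sort.

\begin{lemma}[see \cite{KSB,Kasai,BF}]\label{SA}
For a string of $O(m)$ letters of $O(\log n)$ bits each, $O(m)$ time and words suffice to sort the suffixes and to build a structure that returns the $\lcp$ of any two suffixes in $O(1)$ time.
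\end{lemma}

The second tool summarizes a stream of targets. For a family of segments, let $e(i)$ be the maximum of $i$ and of all $v$ such that the family has a segment $[u..v)$ with $u\le i$.

\begin{lemma}\label{Envelope}
One can read $t$ nonempty subsegments of $[0..2b)$, given in any order, and then output $e(0),\ldots,e(b{-}1)$ in turn, using $O(t+b)$ time and $O(m)$ words.
\end{lemma}
\begin{proof}
Send $[u..v)$ to the bucket $\lfloor(u+v)/k\rfloor$; there are at most $4m$ buckets. Each bucket keeps only its inclusion-maximal segments, which does not affect $e$. These can be listed as $[u_0..v_0),\ldots,[u_h..v_h)$ with both ends strictly increasing. Since $(u_h-u_0)+(v_h-v_0)<k$, the bucket is described by $u_0$, $v_0$, and two $k$-bit masks for the sets $\{u_r-u_0\}$ and $\{v_r-v_0\}$. (This is a local form of the unary encoding in~\cite{Sad}.)

Suppose $[u..v)$ arrives in a nonempty bucket, so that $|(u-u_0)+(v-v_0)|<k$. If $u>u_0+2k$, then $v<v_0$ and we discard the new segment. If $u<u_0-2k$, then $v>v_0+k$ and it replaces all the stored ones. Otherwise $|u-u_0|\le2k$ and $|v-v_0|<3k$. These two differences and the old masks determine the new masks and the changes of $u_0$ and $v_0$. We read them from a table built by brute force in $4^kk^{O(1)}=O(\sqrt n)$ time.

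When the stream ends, put each nonempty bucket in the list number $\lfloor u_0/k\rfloor$. For $r=0,\ldots,m{-}1$, all stored segments starting in $[rk..rk{+}k)$ are in the lists $r-1$ and $r$. Decode these lists, note the largest right end for each of the $k$ starting positions, and obtain $e$ from a running maximum. Each bucket is decoded at most twice, in $O(k)$ time.\qed
\end{proof}

\subsection{Indexing Data Structure}\label{SectIndex}

Let $x$ be a string of length $N=O(b)$ over $[0..2\sigma)$ whose last letter $\$\ne0$ occurs only once. It fits in $O(m)$ words. To avoid boundary cases, put $x[i]=0$ for $i\ge N$, and denote by $x_i$ the infinite suffix starting at $i$. Our aim is to sort any $O(m)$ suffixes in $O(m)$ time, following~\cite{KK19}. In this subsection we assume $k\ge2$, so there are at most $n^{1/5}$ strings of length $6k$.

\mycap{Periodic positions.} The string $g_i=x[i..i{+}3k)$ is the \emph{gram} at $i$. The position $i\ge0$ is \emph{periodic} if $g_i$ has a period at most $k$. A \emph{stretch} is a maximal interval of periodic positions.

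\begin{lemma}\label{Stretch}
All grams of a stretch have the same periods in $[1..k]$, and at least $k$ positions lie between any two stretches.
\end{lemma}
\begin{proof}
Let $i<i'\le i+k$, and let $q,q'\le k$ be periods of $g_i,g_{i'}$, respectively. For $t=i{+}3k,\ldots,i'{+}3k{-}1$ in turn, we have $t-q-q'\ge i'$ and hence
$$x[t]=x[t-q']=x[t-q'-q]=x[t-q].$$
The outer equalities hold inside $g_{i'}$, and the middle one holds because $x[i..t)$ is already known to have period $q$. So $x[i..i'{+}3k)$ has period $q$ and, symmetrically, period $q'$. In particular, all positions in $[i..i']$ are periodic. Both claims follow.\qed
\end{proof}

\mycap{Cuts.} Call $a$ \emph{plain} if no position in $[a..a{+}k]$ is periodic. Then $g_a,\ldots,g_{a+k}$, which we call the \emph{grams of $a$}, are distinct: equal grams at distance $q\le k$ would have period $q$. Given a total order on grams, a position $a$ is a \emph{cut} if $a=0$ or
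\begin{itemize}
\item[(a)] exactly one of $a-1$ and $a$ is periodic, or
\item[(b)] $a$ is plain and the least of its grams is $g_a$ or $g_{a+k}$.
\end{itemize}
For $a>0$, this depends only on $x[a{-}1..a{+}4k)$. All positions from $N$ on are periodic and $N-1$ is not, so $N$ is the last cut. For $i<N$, let $i+d_i$ be the least cut greater than $i$.

\begin{lemma}\label{Cuts}
Let $i<N$. For any order on grams, the following hold.\\
1. If $i$ is not periodic, then $d_i\le2k$ and $d_i$ is determined by $x[i..i{+}6k)$.\\
2. If $g_i$ has a period $q\le k$, then the longest prefix of $x_i$ with period $q$ has length $d_i+3k-1$. If, in addition, $i$ is not a cut, then $x[i{-}1]=x[i{-}1{+}q]$.
\end{lemma}
\begin{proof}
1. If $(i..i{+}2k]$ contains a periodic position, the first one is a cut. Otherwise, take $t\in(i..i{+}2k]$ with the least gram. One of $t$ and $t-k$ lies in $(i..i{+}k]$, and it is a cut by~(b). All cuts in $(i..i{+}2k]$ can be recognized from $x[i..i{+}6k)$.

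2. Plain positions are not periodic, so $i+d_i$ is the first position after the stretch of $i$. By Lemma~\ref{Stretch}, the grams $g_i,\ldots,g_{i+d_i-1}$ have period $q$, while $g_{i+d_i}$ does not. If $i$ is not a cut, then $i-1$ is in the same stretch, so $g_{i-1}$ has period $q$ too.\qed
\end{proof}

\begin{lemma}\label{Greedy}
In $O(b)$ time and $O(m)$ words one can choose an order on grams that gives $O(m)$ cuts, and list these cuts.
\end{lemma}
\begin{proof}
By Lemma~\ref{Stretch}, rule~(a) gives $O(N/k+1)=O(m)$ cuts. For rule~(b), we build the order from its least element upward. Call a plain position \emph{open} while none of its grams has been chosen. Suppose there are $U>0$ open positions. Let $\alpha(g)$ count those having $g$ among their grams, and let $\beta(g)$ count those having $g$ as the first or the last gram. Then
$$\sum_g\alpha(g)=(k+1)U\qquad\text{and}\qquad\sum_g\beta(g)=2U,$$
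so some $g$ with $\alpha(g)>0$ satisfies $\beta(g)\le\frac2{k+1}\alpha(g)$. Choose this $g$ next. It closes $\alpha(g)$ positions and is the least gram of each, so exactly $\beta(g)$ of them satisfy~(b). When no position is open, append the remaining grams arbitrarily. Each plain position is closed once, so rule~(b) gives at most $\frac{2N}{k+1}=O(m)$ cuts.

The role of a position $a$ in this process depends only on $x[a..a{+}4k)$. We therefore count the occurrences of all strings of length $4k$ in one scan of $x$ and run the process on the table of counts. There are at most $n^{1/5}$ rounds, each taking $n^{1/5}k^{O(1)}$ time by brute force. Finally, we tabulate rules (a) and~(b) and scan $x$ again.\qed
\end{proof}

We keep the cuts in a sorted array and mark them in a bit array. A rank query then gives $d_i$ and the index of the cut $i+d_i$ in $O(1)$ time.

\mycap{Sorting suffixes.} Up to its next cut, a suffix is either short or periodic. In both cases this part has a description of $O(1)$ words.

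\begin{lemma}\label{Sort}
After $O(b)$ time of preprocessing, and within $O(m)$ words, one can sort any $O(m)$ suffixes $x_i$ with $i<N$ in $O(m)$ time, and find $\lcp(x_i,x_j)$ for distinct $i,j<N$ in $O(1)$ time.
\end{lemma}
\begin{proof}
Define $\name(i)=(x[i..i{+}6k),\kappa_i)$, where $\kappa_i=0$ if $i$ is not periodic. If $i$ is periodic, let $w$ be the infinite extension of $g_i$ with its least period. By Lemma~\ref{Cuts}, $\lcp(x_i,w)=d_i+3k-1$. Put $\kappa_i=d_i$ if $x_i<w$, and $\kappa_i=3N-d_i$ if $x_i>w$. With a table of least periods, a name is computed in $O(1)$ time. Names are ordered lexicographically and have two properties.

(i) \emph{If $\name(i)<\name(j)$, then $x_i<x_j$, and $\lcp(x_i,x_j)$ can be found in $O(1)$ time.} This is clear if the first components differ. Otherwise, $i$ and $j$ are periodic and have the same $w$. Of two strings below $w$, the one that leaves $w$ earlier is smaller; of two strings above $w$, it is larger. This is the order given by $\kappa$. The two suffixes leave $w$ at different places or in different directions, so $\lcp(x_i,x_j)=\min\{d_i,d_j\}+3k-1$.

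(ii) \emph{If $\name(i)=\name(j)$, then $d_i=d_j$ and $x[i..i{+}d_i)=x[j..j{+}d_j)$.} This follows from part~1 of Lemma~\ref{Cuts} if $\kappa_i=0$, and from part~2 otherwise.

Let $y_i$ be the sequence of the names of $i$ and of all later cuts less than $N$. Compare $y_i$ with $y_j$ for $i\ne j$. By~(ii), while the names agree we pass over equal substrings of $x$. These cannot contain $\$$, so neither sequence runs out. Thus we reach positions $i'$ and $j'$ with different names, and $\lcp(x_i,x_j)=i'-i+\lcp(x_{i'},x_{j'})$. By~(i), $x_i<x_j$ iff $y_i<y_j$.

Every $y_i$ consists of $\name(i)$ and a possibly empty suffix of $y_0$. We apply Lemma~\ref{SA} to $y_0$. To sort suffixes of $x$, we radix sort the pairs formed by $\name(i)$ and the rank of that suffix of $y_0$. To find $i'$ and $j'$, we compare $\name(i)$ with $\name(j)$ and, if they agree, make one $\lcp$ query on $y_0$.\qed
\end{proof}

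\subsection{Algorithm for Short Factors}

\mycap{Generating matches.} The next lemma is the core of the proof. The string $x$ is as above, and from now on $k=1$ is allowed.

\begin{lemma}\label{Matches}
In $O(b)$ time and $O(m)$ words one can generate a stream of $O(b)$ matches in $x[0..N)$ whose targets include all maximal targets.
\end{lemma}
\begin{proof}
We \emph{process} a set $P\subseteq[0..N)$ of size $O(m)$ as in~\cite{CI}. List $P$ in the order of the suffixes $x_i$. For each $i\in P$, find the nearest entry $j<i$ on each side of $i$ in the list; two scans with a stack do this for all $i$. For each entry found, output $(j,i,\lcp(x_j,x_i))$ if its length is positive. The $\lcp$ with $x_i$ cannot grow as we move away from $i$ in the list. Hence, if a maximal target starts in $P$ and has a source in $P$, then it is output.

If $k=1$, then $N=O(m)$ and we process $P=[0..N)$ using Lemma~\ref{SA}. Let $k\ge2$. Form a set $H$ from
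\begin{itemize}
\item all cuts,
\item all multiples of $k$ in $[0..N{+}k]$, and
\item the leftmost occurrence of each string $x[i..i{+}6k)$ with $i<N$.
\end{itemize}
The last group has at most $n^{1/5}$ elements and is found by one scan with a table, so $|H|=O(m)$. For $d=1,\ldots,2k$, we process the set
$$P_d=\{i\in[0..N)\colon i\in H\text{ or }i+d\in H\}.$$
By Lemma~\ref{Sort}, this takes $O(b+km)=O(b)$ time and $O(m)$ words.

Let $[i..i{+}\ell)$ be a maximal target, and let $j<i$ be the leftmost occurrence of $x[i..i{+}\ell)$. It remains to show that some $P_d$ contains both $i$ and $j$. Owing to the multiples of $k$, every position lies in some $P_d$, and a position of $H$ lies in all of them. So we may assume $i,j\notin H$.

Then $x[j..j{+}6k)$ occurs before $j$, and the choice of $j$ forces $\ell>6k$. Also $j>0$, and $x[j{-}1]\ne x[i{-}1]$ by maximality. If the gram $g_i=g_j$ had a period $q\le k$, then, as neither $i$ nor $j$ is a cut, Lemma~\ref{Cuts} would give
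$$x[i{-}1]=x[i{-}1{+}q]=x[j{-}1{+}q]=x[j{-}1].$$
Thus $i$ and $j$ are not periodic. By the same lemma, $d_i=d_j\le2k$, so $i,j\in P_{d_i}$.\qed
\end{proof}

\mycap{Lengths of the factors.} Let the first unreported factor start at $p$. Put $\#=\sigma$ and $\$=\sigma+1$. For each nonnegative $c\in\{p,p{-}b,p{-}2b,\ldots\}$, we apply Lemma~\ref{Matches} to
$$x^{(c)}=s[c{-}2b..c)\;\#\;s[p{-}b..p{+}2b)\;\$,$$
where positions outside $s$ are omitted. We trim the target of every generated match to its part inside the copy of $s[p..p{+}2b)$, move the source by the same amount as the start of the target, and drop the match if nothing is left. Then we translate the positions back to $s$. The result is a match in $s$. Indeed, a repeated string contains neither $\#$ nor $\$$, a source in the first piece is less than $c\le p$, and a source in the second piece precedes its target.

Denote by $M$ the stream of these matches over all $c$. It is generated in $O((p/b+1)b)=O(n)$ time. Define $e$ from the targets of $M$. We claim that
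\begin{equation}\label{eq}
\min\{L(i),b\}\le e(i)-i\le L(i)\qquad\text{for }p\le i<\min\{n,p+b\}.
\end{equation}
The upper bound holds because a nonempty suffix of a target is a target. For the lower bound, let $\ell=\min\{L(i),b\}>0$ and take a match $(j,i,\ell)$ in $s$. If $j\ge p-b$, both copies lie in the second piece of $x^{(p)}$. Otherwise, $j\in[c{-}2b..c{-}b)$ for one of our values $c$, and the earlier copy lies in the first piece of $x^{(c)}$. In either case $[i..i{+}\ell)$ corresponds to a target in some $x^{(c)}$. A maximal target containing it is generated, and still contains it after trimming. This proves~(\ref{eq}).

Consequently, if $e(i)-i<b$, then $L(i)=e(i)-i$; otherwise $L(i)\ge b$. The whole algorithm is as follows.

\begin{algorithmic}[1]
\State $p\gets0$
\While{$p<n$}
  \State generate $M$ and pass its targets, shifted by $-p$, to Lemma~\ref{Envelope}
  \State $i\gets p$; $Z\gets$ the empty list
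  \While{$i<\min\{n,p+b\}$ \textbf{and} $e(i)-i<b$}
    \State $i'\gets\max\{e(i),i+1\}$; append $[i..i')$ to $Z$; $i\gets i'$
  \EndWhile
  \State generate $M$ again to find sources for $Z$; report $Z$\label{lst:sources}
  \If{$i<\min\{n,p+b\}$}
    \State report the long factor at $i$ (Section~\ref{SectLong}); $i\gets i+L(i)$\label{lst:long}
  \EndIf
  \State $p\gets i$
\EndWhile
\end{algorithmic}

The values $e(i)$ are requested in increasing order of $i$, which is how Lemma~\ref{Envelope} supplies them. Let us check that $|Z|=O(m)$. At most $b/k=m$ factors of length at least $k$ start in $[p..p{+}b)$. Shorter factors exist only if $k\ge2$. Any factor of $s$ but the last, extended by the next letter, is the leftmost occurrence of a string. So these extended factors are distinct, and at most $2\sigma^k\le m$ of them have length at most $k$.

\mycap{Earlier occurrences.} In line~\ref{lst:sources}, we mark the right ends of the segments of $Z$ in an array of $O(b)$ bits. For each match $(j,u,\ell)$ of $M$, a rank query finds the factor $[i..i')\in Z$ with $i'=u+\ell$, if there is one. If $u\le i$, we record $j+i-u$ as its source. By the definition of $e$, every factor of $Z$ with $L(i)>0$ receives a source. The others are new letters.

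Apart from line~\ref{lst:long}, an iteration of the outer loop takes $O(n)$ time and $O(m)$ words. Every iteration but the last increases $p$ by at least $b$, so the short factors cost $O(n^2/b)$ time in total.

\section{Long Factors}\label{SectLong}

\subsection{Main Tools}

We need only the following form of linear-time pattern matching, known as the Z-algorithm. It accesses letters solely through equality tests.

\begin{lemma}[see \cite{ML} and {\cite[Chapter~1]{Gus}}]\label{Z}
Given read-only access to a text and a pattern of length $m$, one can report, for each of the first $t$ text positions in turn, the length of the longest prefix of the pattern occurring there. This takes $O(m)$ words and $O(m+t)$ operations, counting a test of two letters for equality as one operation.
\end{lemma}

\subsection{Algorithm for Long Factors}

Let a long factor start at $i$, and let $\ell=L(i)\ge b$ be its unknown length. We regard $s$ as followed by infinitely many letters $\$$, which does not change the $\lcp$ of two distinct suffixes. In rounds $h=1,2,4,\ldots$, we compute
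$$\min\{hb,\;\lcp(s[j..n),s[i..n))\}\qquad\text{for all }j<i,$$
keeping only the maximum and a position $j$ that attains it. We stop as soon as the maximum is less than $hb$. It then equals $\ell$, and $j$ is a source. In every round, $hb\le2\ell\le2n$.

To perform a round, treat each string of $hk$ letters as a single \emph{superletter}. Two superletters are compared directly in $s$, and their $\lcp$ is found, in $O(h)$ time. The pattern $s[i..i{+}hb)$ consists of $m$ superletters. For each $r\in[0..hk)$, apply Lemma~\ref{Z} to this pattern and the text of superletters starting at $r,r{+}hk,r{+}2hk,\ldots$ For every $j<i$ congruent to $r$ modulo $hk$, it gives the number of whole superletters matched at $j$. If this number is less than $m$, the $\lcp$ of the next two superletters completes the required value.

Over all $r$, a round makes $O(hk\cdot m+i)=O(n)$ operations, so it takes $O(hn)$ time and $O(m)$ words. The sum over the rounds is $O(n\ell/b)$. The lengths of the factors add up to $n$, so all long factors cost $O(n^2/b)$ time.

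Together with Section~\ref{SectShort}, this gives $O(n^2/b)=O(\frac n\epsilon\log\sigma)$ time and $O(m\log n)=O(\epsilon n)$ bits besides the input, which proves Theorem~\ref{Main}.

\end{document}
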